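\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{obs}{Observation}
\DeclareMathOperator{\dist}{dist}
\newcommand{\MD}{\textsc{Metric Dimension}\xspace}
\newcommand{\DS}{\textsc{Dominating Set}\xspace}
\newcommand{\decprob}[3]{\begin{center}\begin{minipage}{0.9\linewidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Question:} #3
\end{minipage}\end{center}}

\title{A Short Proof of the Parameterized and Approximation\\
Hardness of Metric Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\MD asks for at most $k$ vertices of a graph such that every vertex is
determined by its distances to them. Hartung and Nichterlein [CCC'13] proved
that, on graphs of maximum degree three, this problem is W[2]-complete with
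respect to~$k$ and has no polynomial-time $o(\log n)$-approximation unless
$\mathrm{P}=\mathrm{NP}$. Their proof depends on a long case analysis. We
replace it by a short reduction from \DS that outputs a bipartite graph of
maximum degree three whose metric dimension is the domination number of the
input plus three. The graph is drawn, with crossings, on the integer grid.
The distances to two of its vertices reveal the position of any vertex, and
a third vertex takes care of all crossings.
\end{abstract}

\section{Introduction}

In a connected graph, a vertex $v$ \emph{separates} two vertices $u$ and $w$
if $\dist(v,u)\neq\dist(v,w)$. Following~\cite{HN13}, we call a vertex set a
\emph{metric basis} if any two distinct vertices are separated by one of its
members. The least size of such a set is the \emph{metric dimension}, a
notion due to Slater~\cite{Sla75} and to Harary and Melter~\cite{HM76}.

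\decprob{Metric Dimension}{A connected graph and a positive integer~$k$.}
{Is the metric dimension of the graph at most~$k$?}

Khuller et al.~\cite{KRR96} gave an NP-hardness proof and an
$O(\log n)$-approximation. Hartung and Nichterlein~\cite{HN13} settled the
complexity for the parameter~$k$: the problem is W[2]-complete already for
maximum degree three. Their reduction also transfers to these graphs the
lower bounds for \DS against running time $n^{o(k)}$ and approximation factor
$o(\log n)$. As reported in~\cite{FMNPV17}, Hartung's thesis~\cite{Har14}
extends the W[2]-hardness and the inapproximability to bipartite graphs of
maximum degree three. We are not aware of another proof of these results.
Later reductions address structural parameters such as
treewidth~\cite{BP21,LP22,Ben26,COS26}.

\paragraph{Our Contribution.}
From an $n$-vertex graph $G$ we build in polynomial time a bipartite graph
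$G'$ with maximum degree three and $O(n^3)$ vertices whose metric dimension
exceeds the domination number of $G$ by exactly three. This reproves the main
theorem of~\cite{HN13}, bipartite extension included, and transfers the same
lower bounds.

The overall plan is that of Hartung and Nichterlein. Pairs of leaves force
constantly many vertices into the basis, these vertices separate all but some
designated pairs, and adjacency in $G$ is modeled by shortcuts to the
designated pairs. The expensive step in~\cite{HN13} is to separate the
vertices of the edge-gadgets from each other. Each of these gadgets has five
parts and four entrances, and the argument takes ten distance formulas, five
auxiliary claims, and a further case distinction. Our shortcuts are plain
paths, and they are laid out so that every edge of $G'$ is a unit step in the
grid. The corresponding step (Proposition~\ref{prop:three}) then takes two
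paragraphs.

Behind it is the classical fact that the two ends of one side of a
rectangular grid form a metric basis~\cite{MT84,KRR96}. We also give each
adjacency of $G$ a height of its own. A similar device appears in the
reduction of Chakraborty et al.~\cite{COS26} from \textsc{Vertex Cover},
where the degree and the number of forced vertices are unbounded.

\paragraph{Preliminaries.}
Graphs are finite, simple, and undirected. The number of edges on a shortest
path from $u$ to $v$ is $\dist(u,v)$, and $N[v]$ consists of $v$ and its
neighbors. A vertex set is \emph{dominating} if it meets $N[v]$ for every
vertex~$v$, and $\gamma(G)$ is the least size of a dominating set of~$G$.
Both W[2]-hardness and membership in W[2] can be established by
polynomial-time reductions in which the new parameter is bounded by a
computable function of the old one; see~\cite{DF99,FG06}.

\paragraph{Organization.}
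Section~\ref{sec:construction} defines $G'$ and Section~\ref{sec:correct}
determines its metric dimension. Neither uses any outside result.
Sections~\ref{sec:w2} and~\ref{sec:lower} draw the consequences.

\section{Construction of the Reduction}\label{sec:construction}

Our starting point is the following problem.

\decprob{Dominating Set}{A graph $G=(V,E)$ and a positive integer~$h$.}
{Is $\gamma(G)\le h$?}

Let $V=\{1,\dots,n\}$, where we may assume $n\ge2$, and put $H:=n^2+n$. Every
vertex of $G'$ has a \emph{position} $(x,y)\in\mathbb Z^2$; we call $x$ its
\emph{column} and $y$ its \emph{height}. Different vertices may share a
position. The graph is built in three steps (see Figure~\ref{fig:graph}).

\medskip\noindent\emph{The comb.}
The \emph{spine} is the path $(-n-2,0),(-n-1,0),\dots,(n+2,0)$. Call its left
end~$a$ and its right end~$b$. For $|x|\le n+1$, the \emph{tooth} $T_x$ is a
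vertical path $(x,1),(x,2),\dots$ whose lowest vertex is joined to $(x,0)$.
It ends at height $H$ if $1\le|x|\le n$, at height $2$ if $x=0$, and at
height $1$ if $|x|=n+1$. Spine and teeth form a tree, the \emph{comb}. As the
name of a vertex, $(x,y)$ always means the comb vertex at this position.

\medskip\noindent\emph{The leaves.}
Attach a new leaf $c$ to $(0,1)$ and give it position $(0,2)$. Likewise, for
each $j\in V$, attach a new leaf $t_j$ to $(j,1)$ and give it position
$(j,2)$. We call $\{t_j,(j,2)\}$ the \emph{test pair} of~$j$.

\medskip\noindent\emph{The wires.}
For each $i\in V$ and each $j\in N[i]$, join $(-i,\,in+j)$ to $(j,\,in+j)$ by
a horizontal path $W_{i,j}$ of length $i+j$, called a \emph{wire}. Its inner
vertices are new and have the positions $(x,\,in+j)$ with $-i<x<j$. Thus a
wire shares no vertex with the teeth it crosses. The heights $in+j$ of the
wires are pairwise distinct and lie between $3$ and~$H$.

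\medskip
The instance of \MD is $(G',k)$ with $k:=h+3$. The graph $G'$ is connected,
has $O(n^3)$ vertices, and is computable in polynomial time. A tooth vertex
has at most two neighbors in the comb and at most one outside it, so the
maximum degree is three. Every edge changes the parity of $x+y$, so $G'$ is
bipartite.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.25cm,y=0.7cm,
  v/.style={circle,fill,inner sep=1.4pt},
  w/.style={circle,draw,fill=white,inner sep=1.4pt}]
  \draw[very thick] (-4,0)--(4,0);
  \foreach \x/\hh in {-3/1,-2/6,-1/6,0/2,1/6,2/6,3/1}{
    \draw[very thick] (\x,0)--(\x,\hh);
    \foreach \y in {0,...,\hh}{\node[v] at (\x,\y) {};}
    \node at (\x,-0.6) {\small $\x$};
  }
  \node[v,label=left:$a$] at (-4,0) {};
  \node[v,label=right:$b$] at (4,0) {};
  \foreach \x/\nm in {0/c,1/t_1,2/t_2}{
    \draw (\x,1)--(\x+0.3,2);
    \node[w,label=right:$\nm$] at (\x+0.3,2) {};
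  }
  \foreach \ii/\jj/\y in {1/1/3,1/2/4,2/1/5,2/2/6}{
    \pgfmathtruncatemacro{\xa}{1-\ii}
    \pgfmathtruncatemacro{\xb}{\jj-1}
    \draw (-\ii,\y)--(\xa+0.2,\y+0.35)--(\xb+0.2,\y+0.35)--(\jj,\y);
    \foreach \x in {\xa,...,\xb}{\node[w] at (\x+0.2,\y+0.35) {};}
    \node at (2.8,\y) {\small $W_{\ii,\jj}$};
  }
\end{tikzpicture}
\caption{The graph $G'$ when $G$ is a single edge. The comb is bold. The
white vertices are drawn slightly off their positions, and each wire is
labeled at its height.}
\label{fig:graph}
\end{figure}

\section{Correctness of the Reduction}\label{sec:correct}

\subsection{Basic Ideas and Intuition}

Seen from $a$ and $b$, the graph $G'$ looks like a full grid, so these two
vertices read off positions. Seen from $c$, every inner vertex of a wire
requires a detour, which tells it apart from a tooth vertex at the same
position. Only the test pairs remain. A vertex other than $t_j$ separates the
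test pair of $j$ exactly if none of its shortest paths to $(j,2)$ arrives from
below. For $i\in N[j]$, the wire $W_{i,j}$ lets the top of $T_{-i}$ arrive
from above. In contrast, going left through one whole wire and back through
another is never better than using the spine.

\subsection{General Observations and Additional Notation}

A path is \emph{monotone} if it does not move both left and right and does
not move both up and down. Each edge of $G'$ changes exactly one coordinate,
and changes it by one. This gives the following.

\begin{obs}\label{obs:monotone}
A path from position $(x,y)$ to position $(x',y')$ has at least $|x-x'|$
horizontal and at least $|y-y'|$ vertical edges. A monotone path attains both
bounds and is therefore a shortest path.
\end{obs}

For $i\in V$, let $S_i$ consist of the vertices of $T_{-i}$ and the inner
vertices of all wires $W_{i,j}$ with $j\in N[i]$. The \emph{vertex-gadget} of
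$i$ is $g_i:=S_i\cup T_i\cup\{t_i\}$. The vertex-gadgets are pairwise
disjoint.

\begin{obs}\label{obs:forced}
Every metric basis of $G'$ has at least three vertices outside the
vertex-gadgets.
\end{obs}

\begin{proof}
The pairs $\{a,(-n-1,1)\}$, $\{b,(n+1,1)\}$, and $\{c,(0,2)\}$ are disjoint
and lie outside the vertex-gadgets. Each consists of two leaves with a common
neighbor, so only its own members separate it.
\end{proof}

\subsection{Separating All but the Test Pairs}

\begin{proposition}\label{prop:three}
Any two distinct vertices of $G'$ that do not form a test pair are separated
by $a$, $b$, or~$c$.
\end{proposition}

\begin{proof}
Every vertex $v$ is reached from $a$ by a path that moves only right and up:
follow the spine, climb a tooth, and, if $v$ is an inner vertex of a wire,
enter this wire at its left end. In the same way, using right ends, $v$ is
reached from $b$ by moving only left and up. If $v$ has position $(x,y)$,
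then Observation~\ref{obs:monotone} gives
\[
  \dist(a,v)=n+2+x+y \qquad\text{and}\qquad \dist(b,v)=n+2-x+y .
\]
These two numbers determine $(x,y)$. Hence vertices at different positions
are separated by $a$ or~$b$.

The pair $\{c,(0,2)\}$ is separated by~$c$. Apart from it and the test pairs,
a position is shared only by a tooth vertex $u=(x,y)$ and an inner vertex $w$
of a wire $W_{i,j}$, where $-i<x<j$ and $y\ge3$. All paths from $c$ to $u$ or
$w$ pass through $o:=(0,0)$, so it suffices that $o$ separates $u$ and~$w$.
The comb path from $o$ to $u$ has length $|x|+y$. A path from $o$ to $w$
contains an end of $W_{i,j}$. It thus visits column $-i$ or column~$j$, and
both lie outside the closed interval between $0$ and~$x$. So it has more than
$|x|$ horizontal edges, and $\dist(o,w)>|x|+y$.
\end{proof}

\subsection{Correctness of the Reduction}

We translate solutions in both directions.

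\begin{proposition}\label{prop:forward}
If $D$ is a dominating set of $G$, then
$\{a,b,c\}\cup\{(-i,H): i\in D\}$ is a metric basis of~$G'$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:three}, only the test pairs need attention. Given
$j\in V$, pick $i\in D\cap N[j]$ and let $v:=(-i,H)$. Starting at $v$, go
down $T_{-i}$, right along $W_{i,j}$, and down $T_j$ to $(j,1)$. This path is
monotone, hence shortest, and it passes through $(j,2)$. Therefore
$\dist(v,(j,2))=\dist(v,(j,1))-1$, whereas
$\dist(v,t_j)=\dist(v,(j,1))+1$.
\end{proof}

\begin{proposition}\label{prop:backward}
If $L$ is a metric basis of $G'$, then
$D:=\{i\in V: L\cap g_i\neq\emptyset\}$ is a dominating set of $G$ with
$|D|\le|L|-3$.
\end{proposition}

\begin{proof}
The size bound follows from Observation~\ref{obs:forced}. Fix $j\in V$ and let
\[
  X:=T_j\cup\{t_j\}\cup\bigcup_{i\in N[j]}S_i
  \;\subseteq\;\bigcup_{i\in N[j]}g_i .
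\]
We show that no vertex $v\notin X$ separates the test pair of~$j$. Then $L$
meets $X$, and so $D$ meets~$N[j]$.

Let $P$ be a shortest path from $v$ to $(j,2)$, and let $u$ be its last
vertex outside~$X$. Every wire attached to a tooth in $X$ has its left end
and its inner vertices in~$X$. As $u$ has a neighbor in $X$, it is therefore
a comb vertex $(x,y)$ that either lies on the spine or is the right end of a
wire $W_{i,x}$ with $i\in N[j]$ and $x\ne j$. Let $Q$ be the comb path from
$u$ to $(j,2)$. It has length $y+|x-j|+2$ and arrives through $(j,1)$.

We claim that $Q$ is no longer than the part of $P$ that starts at~$u$. If
$u$ lies on the spine, this holds because $Q$ is monotone. Otherwise $P$
enters $W_{i,x}$ at $u$, follows it to column~$-i$, and must return to
column~$j$. Since $i,j,x\ge1$, this takes at least
\[
  (x+i)+(i+j)\;\ge\;|x-j|+4
\]
horizontal edges. Descending to height $2$ takes at least $y-2$ vertical
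edges, and the claim follows.

Hence some shortest path from $v$ to $(j,2)$ arrives through $(j,1)$, and
$\dist(v,(j,2))=\dist(v,(j,1))+1=\dist(v,t_j)$.
\end{proof}

By Propositions~\ref{prop:forward} and~\ref{prop:backward}, the metric
dimension of $G'$ equals $\gamma(G)+3$.

\section{W[2]-Completeness}\label{sec:w2}

We use that \DS and \textsc{Hitting Set} are W[2]-complete with respect to
the solution size~\cite{DF99,FG06}. The latter problem asks for at most $k$
elements that together meet every set of a given family.

\begin{theorem}\label{thm:w2}
Parameterized by $k$, \MD is W[2]-complete. This remains true on graphs of
maximum degree three, and also on bipartite graphs of maximum degree three.
\end{theorem}

\begin{proof}
The reduction $(G,h)\mapsto(G',h+3)$ proves hardness. For membership we use
the usual covering formulation~\cite{KRR96,HN13}. For each pair of distinct
vertices, list the set of vertices that separate it. This takes polynomial
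time, and the hitting sets of the resulting family are precisely the metric
bases.
\end{proof}

\section{Running Time and Approximation Lower Bounds}\label{sec:lower}

In this section $n'$ is the number of vertices in an instance of \MD. For
the graph $G'$ we have $\log n'=\Theta(\log n)$.

\begin{theorem}\label{thm:time}
An $(n')^{o(k)}$-time algorithm for \MD on bipartite graphs of maximum degree
three yields an $n^{o(h)}$-time algorithm for \DS.
\end{theorem}

\begin{proof}
Run the algorithm on $(G',h+3)$, where $n'=O(n^3)$.
\end{proof}

Chen et al.~\cite{CCF05} showed that \DS has no $n^{o(h)}$-time algorithm
unless all search problems in the class SNP can be solved in subexponential
time, which would refute the exponential time hypothesis. Hartung and
Nichterlein quote this lower bound under the hypothesis
$\mathrm{FPT}\neq\mathrm{W[1]}$. With the bound in that form,
Theorem~\ref{thm:time} gives exactly their running time
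result~\cite[Theorem~2]{HN13}. We have stated the implication itself because
the journal version of~\cite{CCF05} lists \DS under the SNP hypothesis, and
we do not prove the quoted form here.

For approximation we use the same fact as~\cite{HN13}: unless
$\mathrm P=\mathrm{NP}$, no polynomial-time algorithm finds a dominating set
within a factor $o(\log n)$ of the minimum. This is the hardness of
\textsc{Set Cover}~\cite{RS97,AS03} in its standard graph form.

\begin{theorem}\label{thm:approx}
If $\mathrm P\neq\mathrm{NP}$, then no polynomial-time algorithm approximates
\MD on bipartite graphs of maximum degree three within a factor
$o(\log n')$.
\end{theorem}

\begin{proof}
Applied to $G'$, an algorithm with factor $\rho=o(\log n')=o(\log n)$ returns
a metric basis of size at most $\rho\,(\gamma(G)+3)\le4\rho\,\gamma(G)$.
Proposition~\ref{prop:backward} turns it in polynomial time into a dominating
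set of $G$ that is no larger.
\end{proof}

\section{Conclusion}

A comb with horizontal wires and some leaves suffices to express domination
in an arbitrary graph as metric dimension in a bipartite graph of maximum
degree three. The only tool in the analysis is counting horizontal and
vertical edges. Since wires cross teeth, $G'$ is in general not planar. The
construction therefore does not address the question from~\cite{HN13} whether
\MD on planar graphs is fixed-parameter tractable with respect to~$k$.

\end{document}
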